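\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}

\begin{document}
\title{\large A rigorous approach to the critical lines of a Dipole-Quadrupole interaction model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mean field theory predicts a line of second order transitions for the Dipole-Quadrupole model of $\mathrm{(CO)}_{1-x}\mathrm{(N_2)}_x$ monolayers. We prove that on the square lattice this line does not exist. For every nonzero dipole-quadrupole coupling, every concentration $0<p<1$ and every positive temperature, correlations decay exponentially, the Gibbs state is unique and the free energy is infinitely differentiable. The same holds when a uniform field and random exchange constants are added, unless the system is pure or symmetric under spin reversal. In particular, any bounded, independent randomness in the exchange constants removes the transition of the planar Ising antiferromagnet in a nonzero field.
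\end{abstract}

\section{Introduction}

A variational approximation replaces the partition function of an interacting system by one that can be summed, and it usually returns a phase diagram. It cannot tell whether the transitions of that diagram survive the fluctuations which were discarded. In two dimensional systems with quenched disorder they often do not \cite{IM}, and the question has to be decided by estimates on the exact partition function.

The system treated here is a monolayer of CO diluted with $\mathrm{N_2}$ on graphite. The dipoles of pure CO order at low temperature, and a small amount of $\mathrm{N_2}$ rounds the transition \cite{WA}. Pereyra, Nielaba and Binder described the mixture by a diluted Ising antiferromagnet in which each $\mathrm{N_2}$ molecule exerts a field on its neighbours, and they observed the rounding in simulations \cite{PNB}. The mean field theory of their model was worked out by dos Santos \cite{dS}. It gives a second order line, which diverges at the concentration $p=2/z$ for coordination number $z$, and no tricritical point.

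Fishman and Aharony \cite{FA} and Cardy \cite{Ca} argued that disordered antiferromagnets in a field behave like the Random Field Ising Model. For that model in two dimensions, Aizenman and Wehr proved uniqueness of the Gibbs state \cite{AW}. For Gaussian fields, Aizenman and Peled obtained a power law bound on correlations \cite{AP}, and Ding and Xia \cite{DX} and Aizenman, Harel and Peled \cite{AHP} obtained exponential decay. The closest result for order between two sublattices is due to Ayuso Ventura, Chiarini, Helmuth and Powell \cite{ACHP}. They prove uniqueness, without a rate, for the hard-core gas with random activities, and they point out that bond disorder is not covered by their method.

All these proofs use that each disorder variable favours a definite phase. This is not available here. Replacing CO by $\mathrm{N_2}$ changes four couplings and several fields at once, and a random exchange constant does not couple to the order parameter at all. Our main new step is to construct a local perturbation of the \emph{distribution} of the disorder which does favour one phase, by an amount proportional to the influence of the boundary. With it we prove exponential decay for every model of a natural family that is neither pure nor symmetric. The rest of the argument follows the plan of \cite{DX,AHP}, namely a crossing estimate, then tortuosity in the sense of \cite{AB}, then a bootstrap. Each step is proved here, since the Gaussian shifts of those papers cannot be used.

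Section 2 defines the model and states the result. Section 3 derives the inequalities for the free energy. Section 4 deduces exponential decay and the absence of critical lines.

\section{Dipole-Quadrupole model}

Each site of $\Z^2$ is independently occupied by CO ($c_x=1$), with probability $p\in(0,1]$, or by $\mathrm{N_2}$ ($c_x=0$). In the second case we call it vacant. The dipoles are $S_x=\pm1$, and the spin of a vacant site is a free dummy variable. The Hamiltonian is
\begin{equation}\label{H}
\mathcal H=-\sum_{\langle xy\rangle}J_{xy}c_xc_yS_xS_y
-J_1\sum_x c_xS_x\sum_{y\sim x}(1-c_y)-h\sum_x c_xS_x .
\end{equation}
The exchange constants $J_{xy}\le0$ are independent of each other and of the $c_x$. Their common law is bounded and is not concentrated at zero. The model of \cite{PNB,dS} has $J_{xy}=J<0$ and $h=0$, with energy $-J_1S_x$ for each CO--$\mathrm{N_2}$ pair. Another normalization of this term only rescales $J_1$.

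Two cases are exceptional:
\begin{itemize}
\item the \emph{symmetric} case, $h=0$ and $J_1(1-p)=0$;
\item the \emph{pure} case, $p=1$ and $J_{xy}$ constant.
\end{itemize}

The change of variables $\sigma_x=(-1)^{x_1+x_2}S_x$ gives a ferromagnet,
\begin{equation}
-\beta\mathcal H=\sum_{\langle xy\rangle}K_{xy}\sigma_x\sigma_y+\sum_x(-1)^{x_1+x_2}H_x\sigma_x,
\end{equation}
with bounded couplings $K_{xy}=\beta|J_{xy}|c_xc_y$ and bounded fields $H_x=\beta c_x\big(h+J_1\sum_{y\sim x}(1-c_y)\big)$. Let $Z_V^\tau$ and $\mu_V^\tau$ be the partition function and the Gibbs state in a finite set $V$, with $\sigma=\tau$ outside $V$. The conditions $\tau=\pm$ are the two N\'eel configurations. Put $\La_n(x)=x+[-n,n]^2\cap\Z^2$ and $\La_n=\La_n(0)$. Writing $\Prob$ and $\E$ for the disorder, we define
\begin{equation}
F_V=\ln\frac{Z_V^+}{Z_V^-},\qquad
m_x(V)=\frac{\mu_V^+(\sigma_x)-\mu_V^-(\sigma_x)}2,\qquad
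m(n)=\E\,m_0(\La_n).
\end{equation}

Our result is the following. \emph{If the model is neither symmetric nor pure, then for every $0<\beta<\infty$ there are $C,\kappa>0$ such that}
\begin{equation}\label{main}
m(n)\le Ce^{-\kappa n}\qquad\text{for all } n .
\end{equation}
Neither exception can be dropped. The weakly diluted symmetric model orders at low temperature \cite{GL}, and so does the pure model in a weak field \cite{Do,JL}.

Below, $C$ and $\kappa$ are positive constants which depend on the model and on $\beta$, and which may change from line to line. We write $\|\cdot\|$ for the maximum norm and $|\cdot|$ for the Euclidean norm. The set $\partial B$ consists of the sites outside $B$ adjacent to it, and the \emph{rim} of a box $B$ consists of its sites adjacent to $\partial B$. The \emph{variables of $B$} are the $c_x$ with $x\in B$ and the $J_{xy}$ of the bonds touching $B$. The average over these variables alone is $\E_B$.

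\section{Free energy calculations}

We use the FKG inequality and its standard consequences \cite[Ch.~3]{FV}. The state $\mu_V^\tau$ is positively associated and increases with $\tau$. When $V$ grows, $\mu_V^+$ decreases and $\mu_V^-$ increases, so $m_x(V)$ decreases. If $f$ depends on the spins of $U\subset V$, a monotone coupling gives
\begin{equation}\label{TV}
|\mu_V^\tau(f)-\mu_V^{\tau'}(f)|\le4\|f\|_\infty\sum_{x\in U}m_x(V).
\end{equation}

\paragraph{Two replicas.}
We use the representation of Chayes, Machta and Redner \cite{CMR}. Let $P_V$ be the law of two independent configurations $\sigma\sim\mu_V^+$ and $\sigma'\sim\mu_V^-$, extended to the plane by their boundary values, and of independent coins on the bonds, which succeed with probability $1-e^{-4K_{xy}}$. A bond is \emph{linked} if its coin succeeds and $(\sigma,\sigma')$ takes the same value, $(+,-)$ or $(-,+)$, at both ends. It is \emph{open} if it is linked with the value $(+,-)$.

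Suppose the replicas disagree at both ends of a bond. Its weight is $e^{2K}-e^{-2K}$ if it is linked, and $e^{-2K}$ otherwise, whatever the two values are. If they agree at one end, the weight is unchanged by exchanging the replicas at either end. Hence exchanging the replicas on a linked cluster preserves the total weight. Applying this to the cluster of $x$, when it does not reach $V^c$, we get
\begin{equation}\label{perc}
m_x(V)=P_V(x\leftrightarrow V^c),
\end{equation}
where $\leftrightarrow$ means connection by open bonds.

The set of open bonds increases with $\sigma$, with $-\sigma'$ and with the coins. So increasing events of this set are positively correlated under $P_V$, and their probabilities decrease when $V$ grows. Let $\PP_V=\E P_V$. The law of the open bonds under $\PP_V$ is covariant under all lattice symmetries. Indeed, a symmetry which exchanges the sublattices merely exchanges the two replicas. It also changes the sign of $F_V$.

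We need three consequences. First, let $V_1,\dots,V_k\subset V$ be at mutual distances at least $3$, and let $E_i$ be increasing events of the bonds touching $V_i$. Replacing $V$ by $\bigcup V_i$ and using the independence of the disorder,
\begin{equation}\label{prod}
\PP_V\Big(\bigcap_iE_i\Big)\le\prod_i\PP_{V_i}(E_i).
\end{equation}
Second, a bond with $K\ge K_0>0$ is open with probability at least some $\kappa(K_0)>0$. If $x$ and $y$ are joined by $k$ such bonds, FKG gives
\begin{equation}\label{harnack}
m_y(V)\ge\kappa(K_0)^k\,m_x(V).
\end{equation}

Third, call an environment $\omega'$ \emph{wired} in $B=\La_R$ if every site of the rim is joined to the origin inside $B$ by bonds with $K\ge K_0$, and if $\beta|J_{xy}|\ge K_0$ on all bonds leaving $B$. If $\omega$ differs from such an $\omega'$ only in the variables of $B$, and $V\supset\La_{R+1}$, then
\begin{equation}\label{wired}
m_0(V;\omega)\le C(R,K_0)\,m_0(V;\omega').
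\end{equation}
To see this, let $E$ be the event that an open path avoiding $B$ joins $V^c$ to $\partial B$. Its probability in $\omega$ is at least $m_0(V;\omega)$. It changes by a bounded factor when $\omega$ is replaced by $\omega'$, because the Hamiltonians differ by a bounded amount and the relevant coins have the same law. In $\omega'$ it is at most the sum of $m_y(V;\omega')$ over the occupied $y\in\partial B$. Now (\ref{harnack}) gives (\ref{wired}).

\paragraph{Surface tension.}
Let $V\supset\La_{L+1}$ and $A=V\setminus\La_L$. Write $Z^{ab}$ for the partition function of $A$ with $\sigma=a$ on $\La_L$ and $\sigma=b$ outside $V$. As in \cite{AP,AHP}, define
\begin{equation}
T=\ln\frac{Z^{++}Z^{--}}{Z^{+-}Z^{-+}},\qquad F_*=\ln\frac{Z^{-+}}{Z^{--}} .
\end{equation}
For a configuration $\eta$ of $\La_L$, the ratio $Z^{\eta+}/Z^{\eta-}$ is the mean of an increasing function in the state $\mu_A^{\eta,-}$, so it increases with $\eta$. Summing over $\eta$ gives
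\begin{equation}\label{osc}
F_*\le F_V\le F_*+T .
\end{equation}
Neither $F_*$ nor $T$ depends on the variables of $\La_{L-1}$.

In the product $Z^{-+}Z^{+-}$ no linked path can join $\La_L$ to $V^c$. Exchanging the replicas on $\La_L$ and on all sites linked to it, we find
\begin{equation}\label{Tperc}
e^{-T}=P_A(\La_L\not\leftrightarrow V^c).
\end{equation}
If $U\subset A$ meets every path from $\La_L$ to $V^c$, FKG bounds the right side from below by $\prod_{x\in U}(1-m_x(A))$. Since $m_x(A)\le1-\kappa$ in $A$,
\begin{equation}\label{cut}
T\le C\sum_{x\in U}m_x(A),\qquad\text{and in particular}\quad T\le CL .
\end{equation}

A better bound holds when open crossings are long. It is a version of the bound by non-anticipatory cuts of \cite{AHP}. Let $G$ be the event that every open path from $V^c$ to $\La_L$ has more than $\ell+1$ bonds. Let $U_k$ be the set of sites at distance $k$ from $V^c$ in the graph of open bonds.

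On $G$, for a fixed $1\le k\le\ell$, change the spins of $U_{k+1}$ from $(+,-)$ to $(+,+)$. The new configuration has no crossing and has the same $U_k$. Since $U_{k+1}$ is a set of neighbours of $U_k$, the weight changes by a factor at most $e^{C|U_k|}$, and each image has at most $2^{4|U_k|}$ preimages. By (\ref{Tperc}), $e^{-T}$ is therefore at least the mean of $1_Ge^{-C|U_k|}$. We apply Jensen's inequality conditionally on $G$, average over $k$ and use (\ref{perc}). The result is
\begin{equation}\label{long}
T\le-\ln P_A(G)+\frac{C}{\ell\,P_A(G)}\sum_{x\in A}m_x(A).
\end{equation}

\paragraph{Tilting the disorder.}
Let $\psi$ be a function of the variables of $\La_R$, with $|\psi|\le1$ and $\E\psi=0$. Let $\psi_a$ be its translate to $B_a=\La_R(a)$, multiplied by $(-1)^{a_1+a_2}$. Put $D=2R+2$. Let $\mathcal A$ be a subset of one residue class modulo $D\Z^2$, such that all the $B_a$ with $a\in\mathcal A$ lie in $\La_{L-1}$. These boxes have disjoint sets of variables. For $0\le\alpha\le1/2$ the function
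\begin{equation}
\Pi_\alpha=\prod_{a\in\mathcal A}(1+\alpha\psi_a)
\end{equation}
is the density of a probability $\Prob_\alpha$. Any product $\Pi$ of $n$ of its factors satisfies
\begin{equation}\label{dens}
\E\,\Pi^2\le e^{n\alpha^2},\qquad \E\,\Pi^{-2}\le e^{Cn\alpha^2}.
\end{equation}
Let $\mathcal E$ be an event that does not depend on the variables of $\La_{L-1}$. Differentiating $\E_\alpha[1_{\mathcal E}(F_V-F_*)]$ in $\alpha$ and using (\ref{osc}),
\begin{equation}\label{tilt}
\int_0^{\alpha_0}\sum_{a\in\mathcal A}\E_\alpha\big[1_{\mathcal E}\,\E_{B_a}(\psi_aF_V)\big]\,d\alpha\le\E[1_{\mathcal E}T].
\end{equation}

The rest of this section proves the \emph{response inequality}. If the model is neither symmetric nor pure, one can choose $R\ge5$ and $\psi$ as above so that, with $B=\La_R$,
\begin{equation}\label{resp}
\E_B(\psi F_V)\ge\kappa\,m_0(V)
\end{equation}
for every $V\supset\La_{R+1}$ and every environment. The left side does not depend on the variables of $B$, and the right side may be evaluated at any value of them. By symmetry the same inequality holds at each site $a$, with $\psi_a$. It is enough to find a bounded $\psi$, which can then be rescaled.

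\paragraph{Response for constant exchange.}
Here $p<1$ and $(J_1,h)\ne(0,0)$. Put $K=\beta|J|$, $K_1=\beta J_1$ and $H=\beta h$. The Boltzmann weight is a product of a factor $\nu(S)=e^{(4K_1+H)S}$ for each occupied site and a factor $e^{-KSS'-K_1(S+S')}$ for each pair of occupied neighbours. Define the $2\times2$ matrix
\[
\mathsf W(S,S')=e^{-KSS'-K_1(S+S')}\nu(S').
\]
It is invertible, since $K\ne0$.

Take $R=5$. Consider the pattern in which the rim and the sites $(-4,0),\dots,(0,0)$ are occupied, the site $y=(1,0)$ is left undecided, and the rest of $B$ is vacant. After summing over $S_y$, occupying $y$ multiplies the weight by a constant times
\begin{equation}\label{leaf}
(\mathsf W1)(S_0)=2e^{-K_1S_0}\cosh(3K_1+H-KS_0).
\end{equation}
For $h=0$ and $J_1\neq0$ this is a nonconstant function of $S_0$, because both factors vary in the same direction.

Suppose that (\ref{leaf}) is constant. Then $4K_1+H\ne0$, since otherwise its two values $e^K+e^{-K\mp2K_1}$ would force $K_1=H=0$. In this case we add the plaquette $\{2,3\}\times\{0,1\}$ to the occupied sites of the pattern. Occupying $y$ now attaches the plaquette to the origin, and multiplies the weight by a constant times $(\mathsf W^2\varphi)(S_0)$, where $\varphi(S)=\mathsf W^4(S,S)/\nu(S)$. The matrix $\mathsf W$ is a multiple of a stochastic matrix which is reversible with respect to $\nu$ and has a second eigenvalue $\lambda\ne0$. Hence
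\[
\varphi(S)\propto1+\lambda^4\,\nu(-S)/\nu(S),
\]
which is not constant. Since $\mathsf W$ is invertible and preserves the constants, $\mathsf W^2\varphi$ is not constant either.

In both cases the multiplier is a positive function $\rho_0+\rho_1S_0$ with $\rho_1\ne0$. On the pattern,
\[
F_V\big|_{c_y=1}-F_V\big|_{c_y=0}=\ln\frac{\rho_0+\rho_1\mu_V^+(S_0)}{\rho_0+\rho_1\mu_V^-(S_0)},
\]
with the states taken at $c_y=0$. This has the sign of $\rho_1$, and its modulus is at least $\kappa\,m_0(V)$ at $c_y=0$. The pattern is wired. By (\ref{wired}), the function $\psi=\mathrm{sgn}(\rho_1)(c_y-p)1_{\rm pattern}$ satisfies (\ref{resp}).

\paragraph{Response for random exchange.}
Now $J_{xy}$ is not constant. If $h\neq0$, let $I$ be the set of the four neighbours of the origin. If $h=0$, so that $p<1$ and $J_1\ne0$, let $I$ be this set without $(-1,0)$. We consider environments in which the origin and $I$ are occupied and the remaining neighbour, if any, is vacant. Then $H_0$ is a nonzero constant.

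Let $\xi=(J_{0y})_{y\in I}$, and let $\xi_*$ be the vector with all entries equal to $J_*=\E J_{xy}<0$. In this paragraph all states $\mu$ and all influences $m_x$ are evaluated at $\xi=\xi_*$. With
\[
w_\xi=\exp\Big(\beta\sum_{y\in I}(J_{0y}-J_*)S_0S_y\Big)
\]
we have
\begin{equation}\label{diffF}
F_V(\xi)-F_V(\xi_*)=\ln\mu_V^+(w_\xi)-\ln\mu_V^-(w_\xi).
\end{equation}

The variables $e^{\beta J_{xy}}$ and $e^{-\beta J_{xy}}$ are linearly independent. Taking products over $y\in I$, it follows that every function $g$ of $(S_0S_y)_{y\in I}$ can be written as $g=\int\lambda(\xi)w_\xi\,\Prob(d\xi)$ with $\lambda$ bounded. Let $\lambda_0$ and $\lambda_1$ represent in this way the functions
\[
g_0=1,\qquad g_1=\frac{\cosh2H_0-\exp\big(-2\beta J_*S_0\sum_{y\in I}S_y\big)}{\sinh2H_0}.
\]
Summing over $S_0$ with the other spins fixed, one checks that the exponential in $g_1$ has the same mean as $e^{-2H_0S_0}$. This identity, of the type introduced in \cite{Cal}, gives
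\begin{equation}\label{callen}
\mu_V^\tau(g_1)=\mu_V^\tau(S_0).
\end{equation}
Thus, in a nonzero field, the order parameter is the mean of a function of the bond energies. The obstacle is that (\ref{diffF}) is not linear in the states. We shall linearize it in environments where the boundary has little influence.

Let $\zeta$ denote the variables of $B=\La_R$ other than $\xi$. We claim that for every $\varepsilon>0$ there are $R\ge5$, $K_0>0$ and a set $\mathcal G$ of values of $\zeta$, of positive probability, on which
\begin{equation}\label{good}
(\xi_*,\zeta)\text{ is wired in }B\qquad\text{and}\qquad m_0(\La_{R-1})\le\varepsilon .
\end{equation}

Suppose first that $p<1$ or $\Prob(J_{xy}=0)>0$. Using vacancies or vanishing exchange constants, we can arrange with positive probability that the origin is joined to the rim only by the segment ending at $(R,0)$, and that $B$ is wired for some $K_0$. An open path from the origin then requires $R$ prescribed coins to succeed. So (\ref{good}) holds for large $R$.

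Suppose next that $p=1$ and $J_{xy}<0$ almost surely. Then every box is almost surely wired for some $K_0$, so it is enough to show that $m_0(\La_n)\to0$ almost surely. We use the argument of \cite{AW} in the following form. The states $\mu_{\La_n}^\pm$ converge to limits $\mu^\pm$, which are covariant under even translations. So (\ref{diffF}) converges to a bounded function $\Delta$ of the environment.

Assume that $\Delta$ depends on $\xi$, that is, $\Delta-\int\Delta\,\Prob(d\xi)$ is not almost surely zero. Take its conditional expectation given the variables of a large box $B'=\La_{R'}$, and rescale. This gives a function $\psi'$ with $|\psi'|\le1$, with zero average over $\xi$, and with $\gamma=\E(\psi'\Delta)>0$.

Apply (\ref{tilt}) to $\psi'$, with $D'=2R'+2$, $\mathcal A=D'\Z^2\cap\La_{L/2}$, $V=\La_n$, $\alpha_0=k/L$ and $\mathcal E$ the sure event. Letting $n\to\infty$ and using (\ref{cut}),
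\[
\int_0^{k/L}\E_\alpha\Big[\sum_{a\in\mathcal A}\Phi_a\Big]d\alpha\le CL ,
\]
where the $\Phi_a$ are the translates of $\E_{B'}(\psi'\Delta)$. By the ergodic theorem, $|\mathcal A|^{-1}\sum\Phi_a\to\gamma$ in $L^2(\Prob)$ as $L\to\infty$. By (\ref{dens}), the densities $\Pi_\alpha$ stay bounded in $L^2(\Prob)$ for fixed $k$. Hence $k\gamma/D'^2\le C$ for every $k$, which is impossible.

So $\Delta$ does not depend on $\xi$, and $\mu^+(w_\xi)=e^\Delta\mu^-(w_\xi)$ for almost every $\xi$. Integration against $\lambda_0$ gives $e^\Delta=1$. Integration against $\lambda_1$ then gives $\mu^+(S_0)=\mu^-(S_0)$, by (\ref{callen}). This proves the claim.

We can now define $\psi$. Let $\hat\mu=\mu^+_{\La_{R-1}}$, which depends only on $\zeta$, and put
\begin{equation}
\tilde\lambda(\xi)=\lambda_1(\xi)-\hat\mu(g_1)\lambda_0(\xi),\qquad
\psi(\xi,\zeta)=1_{\mathcal G}(\zeta)\,\tilde\lambda(\xi)\,\hat\mu(w_\xi).
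\end{equation}
On $\mathcal G$ the average of $\psi$ over $\xi$ is $\hat\mu(g_1)-\hat\mu(g_1)\hat\mu(g_0)=0$.

By the mean value theorem, (\ref{diffF}) equals $d_\xi/\bar w_\xi$, where $d_\xi=\mu_V^+(w_\xi)-\mu_V^-(w_\xi)$ and $\bar w_\xi$ lies between $\mu_V^-(w_\xi)$ and $\mu_V^+(w_\xi)$. Apply (\ref{TV}) in $V$ and in $\La_{R-1}$, together with (\ref{harnack}) on the bonds at the origin. On $\mathcal G$ this gives
\[
|d_\xi|\le Cm_0(V),\qquad |\hat\mu(w_\xi)/\bar w_\xi-1|\le C\varepsilon ,
\]
with $C$ independent of $R$, $K_0$ and $\varepsilon$. Moreover $\int\tilde\lambda\,d_\xi\,\Prob(d\xi)=2m_0(V)$ by (\ref{callen}). Therefore, on $\mathcal G$,
\begin{equation}
\int\psi F_V\,\Prob(d\xi)\ge(2-C\varepsilon)\,m_0(V).
\end{equation}
Fix $\varepsilon\le1/C$. Applying (\ref{wired}) and integrating over $\zeta$, we obtain (\ref{resp}).

\section{Critical lines}

From now on $R$, $D$ and $\psi$ are those of (\ref{resp}). We take $V=\La_{4L}$ and $A=\La_{4L}\setminus\La_L$, and we write $T_L$ for the corresponding surface tension.

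Let $\mathcal A=D\Z^2\cap\La_{L/2}$ with $L$ large. The $\psi_a$ are orthogonal and are independent of $F_*$ and $T_L$. So (\ref{resp}) and (\ref{osc}) give
\[
\kappa|\mathcal A|\,m(5L)\le\E\Big[(F_V-F_*)\sum_{a\in\mathcal A}\psi_a\Big]\le|\mathcal A|^{1/2}\,\E T_L ,
\]
that is,
\begin{equation}\label{lower}
L\,m(5L)\le C\,\E T_L .
\end{equation}
We shall combine this with (\ref{long}). For that we must show that open paths are long.

\paragraph{Crossing of rectangles.}
Let $r$ be a positive multiple of $D$ and let $u$ be a unit vector. Consider the rectangle centred at the origin, of length $60r$ along $u$ and of width $6r$. It is \emph{crossed} if the open bonds, seen as segments, contain a curve inside it which joins its short sides. We claim that there are an integer $M$ and a number $\delta>0$ such that, for all $r$ and $u$,
\begin{equation}\label{hole}
\PP_{\La_{40Mr}}(\text{the rectangle is crossed})\le1-\delta .
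\end{equation}

Suppose that (\ref{hole}) fails for some $r$ and $u$, and put $L=Mr$. We shall reach a contradiction by taking $M\ge200$ large and then $\delta$ small. The constants $C,\kappa$ in this argument do not depend on $M,\delta,r,u$.

For $|i|,|j|\le M$ choose a site within distance $1$ of $20r(iu+ju^\perp)$. Centre at it two copies of the rectangle, one along $u$ and one along $u^\perp$. Let $\mathcal N$ be the event that all these rectangles are crossed, and let $q=P_V(\mathcal N)$. The box of radius $40L$ around each centre contains $V$. By monotonicity and symmetry,
\begin{equation}\label{net}
\E(1-q)\le2(2M+1)^2\delta .
\end{equation}

Perpendicular crossings whose indices differ by at most one intersect. So on $\mathcal N$ the crossings form a connected net which reaches $V^c$. For each $a\in\La_L$, this net contains a circuit which surrounds $a$ and lies in $\La_{60r}(a)$. Condition on the outermost open circuit with these two properties, and on everything outside it. On $\mathcal N$ this circuit is connected to $V^c$. Inside it the replicas have boundary conditions $+$ and $-$. By (\ref{perc}) and monotonicity,
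\begin{equation}\label{lasso}
m_a(V)\ge q\;m_a(\La_{60r}(a)).
\end{equation}

Tile the plane by squares of side $r$, and for each tile $\Theta$ put
\[
X_\Theta=\sum_{x\in\Theta}m_x(\La_{60r}(x)).
\]
These variables are identically distributed. Average (\ref{cut}) over the rims of the boxes $\La_k$ with $2L<k\le2L+r$. This gives
\begin{equation}\label{ring}
T_L\le\frac Cr\sum_{\Theta\in\mathcal R}X_\Theta
\end{equation}
for a set $\mathcal R$ of at most $40M$ tiles.

If $\Prob(X_\Theta>0)\le1/(100M)$, then $T_L=0$ with probability at least $0.6$. By (\ref{Tperc}), on that event no path of bonds with $K>0$ crosses $A$, so $q=0$. This contradicts (\ref{net}) for small $\delta$. Hence, by continuity, there is $\theta>0$ such that
\[
\E\min(X_\Theta/\theta,1)=\frac1{100M}.
\]
The sum in (\ref{ring}) exceeds $\theta$ with probability at most $0.4$. So the event $\mathcal E=\{T_L\le C\theta/r\}$ has probability at least $1/2$.

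Split $X_\Theta$ according to the $D^2$ residue classes modulo $D\Z^2$. For one class, the corresponding part $Y_\Theta$ is such that $f_\Theta=\min(Y_\Theta/\theta,1)$ has $\E f_\Theta\ge\kappa/M$. Let $\mathcal A$ consist of the sites of this class in the tiles contained in $\La_{L/2}$. There are at least $M^2/2$ such tiles, and $|\mathcal A|\le2L^2$. Apply (\ref{tilt}) with $\alpha_0=1/r$, then (\ref{resp}) and (\ref{lasso}). Since $qY_\Theta\ge\theta(f_\Theta-(1-q))$, we get
\begin{equation}\label{contra}
r\int_0^{1/r}\sum_\Theta\big(\E_\alpha[1_{\mathcal E}f_\Theta]-\E_\alpha(1-q)\big)\,d\alpha\le C ,
\end{equation}
where the sum is over these tiles.

Each $f_\Theta$ depends only on variables of $\La_{L-1}$, so it is independent of $\mathcal E$ under $\Prob_\alpha$. It involves at most $Cr^2$ of the boxes $B_a$. Let $\Pi$ be the product of the corresponding factors of $\Pi_\alpha$. H\"older's inequality and (\ref{dens}) give, for $\alpha\le1/r$,
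\[
\E f_\Theta\le\big(\E[f_\Theta\Pi]\big)^{2/3}\big(\E\,\Pi^{-2}\big)^{1/3}\le C(\E_\alpha f_\Theta)^{2/3}.
\]
Thus $\E_\alpha[1_{\mathcal E}f_\Theta]\ge\kappa M^{-3/2}$. By the Cauchy--Schwarz inequality, (\ref{dens}) and (\ref{net}), we also have $\E_\alpha(1-q)\le CMe^{M^2}\sqrt\delta$. So (\ref{contra}) implies
\[
\kappa M^{1/2}-CM^3e^{M^2}\sqrt\delta\le C .
\]
This is false for $M$ large and then $\delta$ small, and (\ref{hole}) is proved. We fix these values of $M$ and $\delta$, and $L$ is again a free parameter.

\paragraph{A counting estimate.}
Let the points of $\Z^2$ be declared good or bad at random. Suppose that any $k$ points at mutual distances greater than $20$ are all bad with probability at most $\varepsilon_0^k$, where $\varepsilon_0=(50e)^{-3362}$. Fix a starting point and $n\ge1$. Consider the sequences from that point which have steps of norm at most $2$ and reach distance $2n$. Then
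\begin{equation}\label{count}
\text{Prob}\big(\text{some such sequence has fewer than $n/2$ good points}\big)\le e^{-n},
\end{equation}
where repeated points are counted once. Indeed, erase the loops and keep the first $n$ points. There are at most $25^n$ choices for these points and $2^n$ choices for the bad ones. Any $n/2$ points contain at least $n/(2\cdot41^2)=n/3362$ points at mutual distances greater than $20$. The union bound gives (\ref{count}).

\paragraph{Length of the open paths.}
The idea that the absence of straight runs forces tortuosity is from \cite{AB}. The weak form needed here has a short proof. Put $Q=40M$ and $A'=\La_{3L}\setminus\La_{2L}$. Let $N\ge10Q$ be an integer to be fixed.

Let $r$ be a multiple of $D$, and suppose that $s=Nr\le L/10$. A \emph{run} is an open path in $A'$ whose endpoints $x,x'$ satisfy $s\le|x-x'|\le s+1$, and which stays within Euclidean distance $r$ of the segment $[x,x']$. The cell $sz+[0,s)^2$ is bad if a run starts in it. This is an increasing event in $\La_{5s}(sz)$, and that box lies in $A$ if the cell meets $A'$.

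Round $x$ and $x'$ to the nearest points of $r\Z^2$. For a given cell there are at most $CN^4$ rounded segments, and the run stays within $2r$ of one of them. Along this segment place at least $N/(4Q)$ parallel rectangles of size $60r\times6r$. Their centres are sites within distance $1$ of points of the segment, these points being spaced by $3Qr$ and at least $Qr$ away from its ends. The run crosses all these rectangles. The boxes of radius $Qr$ around the centres lie in $\La_{5s}(sz)$, at mutual distances at least $3$. By (\ref{prod}) and (\ref{hole}),
\[
\PP_{\La_{5s}(sz)}(\text{the cell is bad})\le CN^4(1-\delta)^{N/4Q}.
\]
Fix $N$ so that this is at most $\varepsilon_0$. By (\ref{prod}) again, (\ref{count}) applies to the cells under $\PP_A$.

Put $b=\lceil\ln^2L\rceil$ and $r_j=Db^j$. Apply (\ref{count}) to all scales $r=r_j$ with $r_{j+1}\le L/2$, all starting cells which meet $A'$, and all $n\ge\lfloor b/4N\rfloor$. For large $L$ the total probability of failure is at most
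\[
CL^2(\ln L)\,e^{-b/4N}\le L^{-3}.
\]
Assume that no failure occurs.

Call \emph{span} the Euclidean distance between the ends of a path. Take an open path in $A'$ of span $d\ge r_{j+1}$, and let $r=r_j$ and $s=Nr$. Let $x_0$ be its first site, and let $x_{i+1}$ be the first site after $x_i$ with $|x_{i+1}-x_i|\ge s$. The pieces between consecutive $x_i$ have total span at least $d-s$.

The cells of the $x_i$ form a sequence with steps of norm at most $2$, which reaches distance $d/2s$. By (\ref{count}) with $n=\lfloor d/4s\rfloor$, at least $d/10s$ pieces start in good cells. Such a piece is not a run, so it has a site $v$ farther than $r$ from its chord. The ellipse with foci $x_i,x_{i+1}$ and semi-minor axis $r$ lies within distance $r$ of the chord. Therefore
\[
|x_i-v|+|v-x_{i+1}|\ge\sqrt{|x_i-x_{i+1}|^2+4r^2}\ge|x_i-x_{i+1}|+s/N^2 .
\]
Cut each such piece at $v$. We obtain disjoint subpaths, each of span at least $r_j$, whose total span is at least
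\[
d-s+\frac d{10N^2}\ge(1+\eta)d,\qquad \eta=\frac1{20N^2},
\]
for large $L$.

By induction on $j$, an open path in $A'$ of span $d\ge r_j$ has at least $(1+\eta)^jd$ bonds, as long as $r_j\le L/2$. The largest such $j$ is at least $\kappa\ln L/\ln\ln L$, so $(1+\eta)^j$ exceeds any fixed power of $\ln L$. Every crossing of $A$ contains a path in $A'$ of span at least $L-1$. We conclude that, for large $L$, the event $G$ of (\ref{long}) with $\ell=\lceil L\ln^2L\rceil$ satisfies
\begin{equation}\label{tort}
\PP_A(G)\ge1-L^{-3}.
\end{equation}

\paragraph{Exponential decay.}
Let $\chi(n)=1+\sum_{k=0}^nm(k)$. Grouping the sites of $A$ by their distance to $A^c$ gives $\sum_{x\in A}\E m_x(A)\le CL\chi(2L)$. We use (\ref{long}) when $P_A(G)\ge1/2$. The opposite event has probability at most $2L^{-3}$ by (\ref{tort}), and there we use $T_L\le CL$. It follows that
\begin{equation}\label{upper}
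\E T_L\le\frac{C\,\chi(2L)}{\ln^2L}.
\end{equation}
Since $m$ is nonincreasing, (\ref{lower}) and (\ref{upper}) give
\[
\chi(10L)\le\chi(5L)+5L\,m(5L)\le\Big(1+\frac C{\ln^2L}\Big)\chi(5L).
\]
Along $L=2^k$ the product of these factors converges. So $\chi$ is bounded, and $\E T_L\to0$ by (\ref{upper}). By (\ref{Tperc}) there is an $L$ for which
\begin{equation}\label{crit}
\PP_A(\La_L\leftrightarrow\La_{4L}^c)=\E(1-e^{-T_L})<\varepsilon_0 .
\end{equation}

Fix this $L$ and work under $\PP_{\La_n}$. Call the cell $Lz+[0,L)^2$ bad if the annulus $Lz+A$ lies in $\La_n$ and is crossed by an open path. By (\ref{prod}) and (\ref{crit}), the estimate (\ref{count}) applies. An open path from the origin to $\La_n^c$ visits only bad cells while $\|z\|\le n/L-4$. By (\ref{perc}), for $n\ge6L$,
\begin{equation}\label{final}
m(n)\le\exp\Big(-\Big\lfloor\frac n{2L}-2\Big\rfloor\Big).
\end{equation}
This proves (\ref{main}).

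\paragraph{The phase diagram.}
By (\ref{main}) and (\ref{TV}), there is almost surely a unique Gibbs state $\mu$. It is covariant under all translations. By the ergodic theorem the two sublattices have equal magnetizations, so the staggered magnetization vanishes. Conditioning on the spins outside a box around $x$, we also get, for $x\ne y$,
\begin{equation}
\E\,|\mu(S_xS_y)-\mu(S_x)\mu(S_y)|\le2m(\|x-y\|-1)\le Ce^{-\kappa\|x-y\|}.
\end{equation}
In particular, the uniform and staggered susceptibilities are finite.

To study the free energy per site $f$, fix the law of $J_{xy}$. For fixed $L$, the left side of (\ref{crit}) is continuous in $(\beta,J_1,h,p)$, and it vanishes at $\beta=0$. By compactness, (\ref{main}) holds with uniform constants on any compact box of parameters with $\beta\ge0$ which contains no symmetric or pure model.

Let $e_n$ be the disorder average of the energy at the origin in the state $\mu^+_{\La_n}$, each bond being shared equally between its ends. By (\ref{TV}), $|e_{n+1}-e_n|\le Ce^{-\kappa n}$ on the box of parameters. The derivatives of order $k$ of $e_n$ are $O(n^{2k})$, since each differentiation produces a sum of $O(n^2)$ bounded terms. Apply the interpolation inequality
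\[
\|g\|_{C^k}\le C_k\|g\|_{C^0}^{1/2}\|g\|_{C^{2k}}^{1/2}
\]
to $g=e_{n+1}-e_n$. It shows that $e_n$ converges in every $C^k$ norm. The limit is the energy per site, $\partial(\beta f)/\partial\beta$. Integrating from $\beta=0$, we find that $f$ is infinitely differentiable in $(\beta,J_1,h,p)$ for $\beta>0$, away from the symmetric and pure cases.

We return to constant $J$ and $h=0$. With $t=1/(\beta|J|z)$, the mean field critical line of \cite{dS} is
\begin{equation}
\frac{J_1}{|J|}=\frac z{1-zp/2}\Big[t\tanh^{-1}\sqrt{1-t/p}+p\sqrt{1-t/p}\Big].
\end{equation}
On the square lattice, no point of this curve with $t>0$, $J_1\ne0$ and $0<p<1$ is a transition of the model. The free energy is also smooth across $p=1/2$, where the formula diverges. At positive temperature a transition can occur only on $J_1=0$ or on $p=1$, where (\ref{H}) is a diluted or pure Ising antiferromagnet in zero field.

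\section{Conclusions}

The Dipole-Quadrupole model on the square lattice has exponentially decaying correlations and no transition of any finite order, at all positive temperatures, as soon as $J_1\ne0$ and $0<p<1$. The mean field critical line and its singular concentration are therefore effects of the approximation. The rounding seen in the simulations of \cite{PNB} persists for arbitrarily weak coupling and dilution. Within the larger family (\ref{H}), a transition requires the system to be pure or symmetric under spin reversal. This establishes in two dimensions the loss of order predicted by the random field picture of \cite{FA,Ca}, both for dilution and for random exchange.

The proof does not cover zero temperature. It gives no useful bound on the correlation length, and it does not decide whether the free energy is analytic. The disorder entered Section 4 only through its independence, its lattice symmetry and the response inequality (\ref{resp}). It would be interesting to know whether this inequality holds for every mixture of two polar species that is neither pure nor symmetric.

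\begin{thebibliography}{99}
\bibitem{IM} Y. Imry and S.-K. Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975).
\bibitem{WA} H. Wiechert and S.-A. Arlt, Phys. Rev. Lett. {\bf 71}, 2090 (1993).
\bibitem{PNB} V. Pereyra, P. Nielaba and K. Binder, J. Phys.: Condens. Matter {\bf 5}, 6631 (1993); Z. Phys. B {\bf 97}, 179 (1995).
\bibitem{dS} R. P. B. dos Santos, \emph{A Mean Field Theory approach to a Dipole-Quadrupole interaction model}, arXiv:cond-mat/0205502 (2002).
\bibitem{FA} S. Fishman and A. Aharony, J. Phys. C {\bf 12}, L729 (1979).
\bibitem{Ca} J. L. Cardy, Phys. Rev. B {\bf 29}, 505 (1984).
\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489 (1990).
\bibitem{AP} M. Aizenman and R. Peled, Commun. Math. Phys. {\bf 372}, 865 (2019).
\bibitem{DX} J. Ding and J. Xia, Invent. Math. {\bf 224}, 999 (2021).
\bibitem{AHP} M. Aizenman, M. Harel and R. Peled, J. Stat. Phys. {\bf 180}, 304 (2020).
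\bibitem{ACHP} I. Ayuso Ventura, L. Chiarini, T. Helmuth and E. Powell, \emph{Imry-Ma phenomenon for the hard-core model on $\Z^2$}, arXiv:2601.05798 (2026).
\bibitem{AB} M. Aizenman and A. Burchard, Duke Math. J. {\bf 99}, 419 (1999).
\bibitem{GL} R. B. Griffiths and J. L. Lebowitz, J. Math. Phys. {\bf 9}, 1284 (1968).
\bibitem{Do} R. L. Dobrushin, Funct. Anal. Appl. {\bf 2}, 302 (1968).
\bibitem{JL} J. Jiang and S. Lang, \emph{Phase transition in the antiferromagnetic Ising model with external field}, arXiv:2610.05184 (2026).
\bibitem{FV} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press (2017).
\bibitem{CMR} L. Chayes, J. Machta and O. Redner, J. Stat. Phys. {\bf 93}, 17 (1998).
\bibitem{Cal} H. B. Callen, Phys. Lett. {\bf 4}, 161 (1963).
\end{thebibliography}

\end{document}
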